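\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[]{Left cancellation in products of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the linear orders $A$, of any cardinality, for which an isomorphism of lexicographic products $AX \cong AY$ implies $X \cong Y$. This is the left-sided counterpart of Morel's theorem on right cancellation. It follows that every complete order with both endpoints cancels, that an uncountable set of reals cancels exactly when it has both endpoints, and that a countable order cancels only if it is scattered and has both endpoints.
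\end{abstract}

\maketitle

\section{Introduction}

A linear order $A$ is \emph{left-cancelling} if $AX \cong AY$ implies $X \cong Y$ for all linear orders $X$ and $Y$. The product is lexicographic, so this says that any order can be recovered from $A$-many copies of itself. In this paper we determine the left-cancelling orders.

The corresponding problem on the right was solved by Morel in 1959 \cite{Morel}. An order $X$ can be cancelled from every isomorphism $AX \cong CX$ unless it is \emph{left-absorbing}, that is, unless $BX \cong X$ for some $B$ with at least two points. Ervin and Gu \cite{EG} classified the countable left-absorbing orders. They did so by describing the countable \emph{self-similar} orders, those containing two disjoint convex copies of themselves.

Less has been known on the left. Lindenbaum proved that finite orders are left-cancelling \cite{LT, Tarski}; for other classical cancellation theorems see \cite{CM}. The obvious obstruction is that $A$ may be \emph{right-absorbing}, meaning that $AB \cong A$ for some $B$ with at least two points. Ervin and Paul \cite{EP} have announced that this is not the only obstruction, and that a modified left-sided form of Morel's theorem holds. They raised the prospect of a complete characterization. We have not seen a full account of their work, and some of our examples and special cases may overlap with it. As far as we know, no characterization has been given even for countable $A$.

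Call an order \emph{plain} if it has a countable cofinal subset and a countable coinitial subset.

\begin{introthm}
A linear order $A$ fails to be left-cancelling if and only if at least one of the following holds:
\begin{itemize}
\item[1.] $A$ can be partitioned into plain intervals, none of which has a first point,
\item[2.] $A$ can be partitioned into plain intervals, none of which has a last point,
\item[3.] $A$ is weakly right-absorbing.
\end{itemize}
\end{introthm}

The third condition says that $A$ and $AB$ become isomorphic after some intervals are collapsed to points, and that the quotient cannot be reproduced inside a collapsed interval. It is easiest to state when $A$ is \emph{short}, that is, embeds neither $\omega_1$ nor $\omega_1^*$. There are four kinds of cut, according to whether the left side has a last point and whether the right side has a first. In Section 2 we list eight ways of coloring these four kinds. For short $A$, condition 3 can be replaced by the following. For one of the eight colorings and some interval $B = [a,a']$ of $A$, the orders $A$ and $AB$ condense onto the same colored order $D$, in such a way that some copy of $B$ is not collapsed to a point, and no nontrivial interval of $D$ is a colored condensation of an interval inside a class. For general $A$ the ends of corresponding classes must also be compared, using an auxiliary order $W$ of cardinality at most $|A|$. The precise statement is Definition \ref{def}, and Proposition \ref{sharp} shows that $W$ cannot be left out.

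Like Morel's condition, condition 3 asserts the existence of an absorbed order. It often can be decided at once. We will deduce that every complete order with both endpoints is left-cancelling, which extends Lindenbaum's theorem. The long line is left-cancelling and the real line is not. An uncountable set of reals is left-cancelling exactly when it has both endpoints, whereas no countable order containing a copy of $\Q$ is left-cancelling. We also show that if $A$ fails to cancel, then it fails for a pair of the form $X$, $BX$ of cardinality at most $2^{|A|}$.

The main step is to extend the analysis of self-similar orders in \cite{EG} to all cardinalities. We use the condensation introduced there, but pass to the completion of the quotient. Lindenbaum's Schr\"oder--Bernstein theorem then supplies the homogeneity that a back-and-forth argument supplies in the countable case. Two further ideas come from Ervin's solution of the cube problem \cite{Ervin}: building absorbing orders from lexicographic $\omega$-powers, and finding fixed points at cuts of uncountable cofinality.

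\section{Preliminaries}

We work in ZFC and use the notation of \cite{EG}; see also \cite{Rosenstein}. Orders are nonempty, except that the colors and the orders $L$, $R$ below may be the empty order $0$. An order is \emph{closed} if it has both endpoints, and \emph{scattered} if it does not embed $\Q$. A cut $(I,J)$ is \emph{proper} if $I$ and $J$ are nonempty. An order is short if and only if all of its intervals are plain, and a product of two short orders is short.

We write $U = D(U_d)$ when $U$ is partitioned into nonempty intervals $U_d$, the \emph{classes}, arranged in the order of $D$. Then $D$ is a \emph{condensation} of $U$, and $D$ embeds in $U$. The \emph{finite condensation} identifies two points when there are only finitely many points between them. Its classes are finite or of type $\omega$, $\omega^*$ or $\Z$.

We use Morel's theorem in the form stated above: if $X$ is not left-absorbing and $AX \cong CX$, then $A \cong C$. We also use \emph{Lindenbaum's lemma}: if $X$ is isomorphic to an initial segment of $Y$, and $Y$ to a final segment of $X$, then $X \cong Y$. Indeed, if $f$ and $g$ are the two embeddings, the monotone map $I \mapsto X \setminus g[Y \setminus f[I]]$ on initial segments of $X$ has a fixed point $I$, and we may use $f$ on $I$ and $g^{-1}$ elsewhere. This proof applies equally to orders with colored points. In particular, $X \cong U + X + V$ implies $X \cong U + X \cong X + V$.

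A \emph{marked order} is an order with a color assigned to each proper cut. Our colors will be order types. Intervals and condensations of a marked order inherit markings. A \emph{common condensation} of marked orders $U$ and $V$ is a pair of decompositions $U = D(U_d)$ and $V = D(V_d)$ that induce the same marking on $D$. We write $U \approx V$ if there is a common condensation in which all the classes $U_d$ and $V_d$ are plain. This always holds when $U$ and $V$ are plain. In general it is a comparison of their ends of uncountable cofinality or coinitiality.

A pair of orders $(L,R)$ determines a marking of every order $C$. A proper cut $(I,J)$ of $C$ receives the color
\[
\begin{array}{cl}
R+L & \text{if $I$ has a last point and $J$ has a first point,}\\
R & \text{if $I$ has a last point and $J$ has no first point,}\\
L & \text{if $I$ has no last point and $J$ has a first point,}\\
0 & \text{otherwise, that is, if the cut is a gap.}
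\end{array}
\]
Up to the names of the colors, this marking depends only on the resulting partition of the four kinds of cut. If $L$ or $R$ is empty there are three possible partitions. Otherwise the gaps form a part by themselves, and there are five. These eight partitions are realized by
\begin{equation}\label{eight}
(L,R) = (0,0),\ (0,1),\ (1,0),\ (1,2),\ (1,1),\ (1,\omega^*),\ (\omega,1),\ (\Q,\Q).
\end{equation}
The coarsest common refinement of any two of them is again one of them.

A \emph{gauge} is a pair $(L,R)$ together with a marked order $W$. Given a gauge, we mark each product $CW$ by using $(L,R)$ on the cuts of $C$, and the marking of $W$ inside each copy of $W$.

\begin{definition}\label{def}
Fix a gauge, and a common condensation $A = D(K_d)$, $C = D(K'_d)$ of two orders marked by $(L,R)$.

The common condensation is \emph{balanced} if $K_dW \approx K'_dW$ for every $d$. It is \emph{reducible} if there are an interval $J$ of $AW$, an interval $J'$ of a single $K_eW$ or $K'_eW$, and a common condensation $J = E(J_d)$, $J' = E(J'_d)$ such that
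\begin{itemize}
\item[i.] the $J_d$ are the nonempty sets $J \cap K_dW$, and there are at least two of them,
\item[ii.] $J_d \approx J'_d$ for every $d \in E$.
\end{itemize}

An order $A$ is \emph{weakly right-absorbing} if, for some gauge and some closed order $B$, the orders $A$ and $AB$ have a balanced irreducible common condensation in which some copy $\{a\} \times B$ meets at least two classes.
\end{definition}

If $A$ and $B$ are short and $W = 1$, then every instance of $\approx$ in the definition is true, and we get the condition stated in the introduction.

The proofs take place in completions. A \emph{pattern} is a complete linear order with two distinct endpoints and a color assigned to each interior point. Isomorphisms of patterns preserve colors. A \emph{segment} of a pattern is an interval $[x,y]$ with $x < y$, regarded as a pattern. Two segments \emph{overlap} if they share more than one point. Lindenbaum's lemma holds for patterns, as we see by applying it to their interiors.

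A densely ordered pattern is \emph{plain} if its interior is plain. Its left end is \emph{countable} if its interior has countable coinitiality, and similarly on the right. Every interior point of a dense pattern has arbitrarily small plain segments as neighborhoods, since their endpoints can be chosen as limits of monotone $\omega$-sequences.

A \emph{frame} of a pattern is a topologically closed subset containing both endpoints. Its \emph{cells} are the segments between consecutive points of the frame. Every point outside the frame is interior to exactly one cell. Hence a color-preserving isomorphism between frames extends to the patterns whenever corresponding cells are isomorphic. We call this \emph{gluing}.

The cuts of a marked order $U$ form a pattern $\widehat U$, and the frames of $\widehat U$ correspond exactly to the decompositions $U = D(U_d)$. Each point of $U$ gives a two-point segment of $\widehat U$. For a dense pattern $P$, let $U * P$ be the dense pattern obtained by replacing each of these two-point segments with a copy of $P$, called a \emph{block}. If $U = D(U_d)$, then the cuts of $D$ form a frame of $U * P$ with cells $U_d * P$. For a gauge and an order $C$ we have $C * (W * P) = (CW) * P$.

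Let $\Sigma P$ be the ordered sum of the colors of the interior points of $P$. The marking by $(L,R)$ is chosen so that
\begin{equation}\label{sum}
X = L + \Sigma P + R \quad \text{implies} \quad CX \cong L_C + \Sigma(C * P) + R_C.
\end{equation}
Here $L_C$ is $L$ if $C$ has a first point and $0$ otherwise, and $R_C$ is defined dually. We regard the two outer terms in such a sum as the summands belonging to the endpoints of the pattern.

A pattern can sometimes be recovered from its sum. Suppose that points of nonzero color are dense in the dense patterns $P$ and $P'$, and that an isomorphism $L + \Sigma P + R \to L' + \Sigma P' + R'$ maps each nonempty summand onto a summand. Then $P \cong P'$, $L \cong L'$ and $R \cong R'$, because an isomorphism between dense subsets extends to the completions. We call this \emph{recovery}.

A pattern $T$ is \emph{recurrent} if the interior of each of its segments contains a segment isomorphic to $T$. In particular $T$ is dense. Relative to such a $T$, a pattern is \emph{small} if it is isomorphic to a segment of $T$. An interior point of a pattern is \emph{regular} if it is interior to a small segment, and \emph{singular} otherwise. Regularity is a local property, and the regular points form an open set. A dense pattern without singular points is \emph{smooth}. Small patterns are smooth, as are segments of smooth patterns.

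\begin{lemma}\label{hom}
Let $T$ be recurrent.
\begin{itemize}
\item[(a)] Two small patterns are isomorphic if they have isomorphic initial segments and isomorphic final segments.
\item[(b)] The union of two overlapping small segments of a pattern is small.
\item[(c)] Any two plain smooth patterns are isomorphic.
\item[(d)] A smooth pattern that begins and ends with copies of $T$ is isomorphic to $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ and $Q$ be the patterns, and take an initial segment of $P$ that is isomorphic to an initial segment of $Q$. It contains a copy of $T$, and hence a copy of $P$. Let $p$ be the right endpoint of this copy. Then $[\min P, p] \cong P$ by Lindenbaum's lemma, so $P$ is isomorphic to an initial segment of $Q$. Dually, $Q$ is isomorphic to a final segment of $P$. Thus $P \cong Q$.

(b) We may assume the segments are $[x,z]$ and $[y,w]$ with $x<y<z<w$. Choose a copy $[p,q]$ of $T$ inside $(y,z)$. Form a pattern $P$ from $[x,w]$ by attaching on the left the part of $T$ that precedes a copy of $[x,z]$, and on the right the part of $T$ that follows a copy of $[y,w]$. Then $[\min P, q]$ is isomorphic to an initial segment of $T$ and ends with a copy of $T$, so it is isomorphic to $T$. Dually, $[p, \max P] \cong T \cong [p,q]$. Therefore $P \cong [\min P, q] \cong T$, and $[x,w]$ is small.

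(c) By compactness and (b), every segment in the interior of a smooth pattern is small. Fix an interior point $t$ of $T$, and let $P$ be plain and smooth. Choose an increasing $\Z$-sequence of disjoint copies of $T$ in $P$ converging to the two endpoints. Let $t_n$ be the image of $t$ in the $n$th copy. The segment $[t_n, t_{n+1}]$ is small, begins with $[t, \max T]$, and ends with $[\min T, t]$. By (a), its isomorphism type depends on neither $n$ nor $P$. All the $t_n$ have the color of $t$, so gluing gives the result.

(d) The two copies of $T$ can be joined by an interior segment overlapping both. So the pattern is small by (b), and isomorphic to $T$ by (a).
\end{proof}

\begin{lemma}\label{ends}
Let $\Lambda$ be a plain dense pattern, and let $U$ and $V$ be marked orders. If $U * \Lambda \cong V * \Lambda$, then $U \approx V$. The converse holds if both patterns are smooth relative to some recurrent $T$.
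\end{lemma}

\begin{proof}
Identify $U * \Lambda$ with $V * \Lambda$. The frame $\widehat U \cap \widehat V$ gives a common condensation $U = D(U_d)$, $V = D(V_d)$. Suppose $U_d$ has uncountable cofinality, and let $[x,y]$ be the corresponding cell. Then $\widehat U$ is cofinal in $[x,y)$, and $[x,y)$ has uncountable cofinality. Since $\Lambda$ is plain, $V_d$ has no last point, so $\widehat V$ is also cofinal in $[x,y)$. An increasing $\omega$-sequence in $(x,y)$ that alternates between $\widehat U$ and $\widehat V$ now has its supremum in $\widehat U \cap \widehat V \cap (x,y)$, which is empty. This contradiction and its symmetric versions show that all classes are plain.

Conversely, if $U_d$ and $V_d$ are plain, then so are $U_d * \Lambda$ and $V_d * \Lambda$. Apply Lemma \ref{hom}(c) to these and glue.
\end{proof}

\section{Examples}

We first show that each of the three conditions in the theorem produces a failure of cancellation. We then look at some particular orders.

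\subsection{Constructing failures of cancellation}

Let $\mathcal S$ be a nonempty set of marked orders, and let $\star$ be a nonzero color not used in them. We construct a pattern that absorbs the plain intervals of members of $\mathcal S$ and little else.

Let $H_0$ be the sum of the members of $\mathcal S$ in any order, and let $H = \Z H_0$. Keep the markings inside the summands, and give every other proper cut of $H$ the color $\star$. The pattern $\Lambda = \Lambda(\mathcal S)$ has two endpoints and the following interior points:
\begin{itemize}
\item[i.] the infinite sequences $(h_1, h_2, \ldots)$ of points of $H$, with color $\star$,
\item[ii.] the sequences $(h_1, \ldots, h_n, c)$, where $n \geq 0$, $h_i \in H$, and $c$ is a proper cut of $H$, with the color of $c$. Such a point has \emph{level} $n$.
\end{itemize}
The order is lexicographic, with points and cuts of $H$ compared in the natural way. Suprema can be computed one coordinate at a time, so $\Lambda$ is complete. Clearly $\Lambda \cong H * \Lambda$.

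For each finite sequence $s$ of points of $H$, the points extending $s$ form the interior of a segment $\Lambda_s \cong \Lambda$. Since $H$ has no endpoints, some $\Lambda_s$ lies strictly between any two points of $\Lambda$. So $\Lambda$ is recurrent. It is also plain, because $H$ is. By Lemma \ref{hom}(c), every plain segment of $\Lambda$ is isomorphic to $\Lambda$.

\begin{lemma}\label{univ}
\
\begin{itemize}
\item[(a)] If $U, V \in \mathcal S$ and $U \approx V$, then $U * \Lambda \cong V * \Lambda$.
\item[(b)] Let $G$ be a nonempty relatively closed subset of an open interval of $\Lambda$, with no point of color $\star$. Then some $g \in G$ is interior to a segment of $\Lambda$ of the form $V * \Lambda$, with $V \in \mathcal S$, in such a way that all points of $G$ near $g$ belong to $\widehat V$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{ends}, since both patterns are segments of $\Lambda$.

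For (b), let $G_n$ be the set of points of $G$ of level at most $n$. The sets $G_n$ are closed in the locally compact space $G$, and they cover it. By the Baire category theorem there is a least $n$ such that $G_n$ has nonempty interior in $G$. By minimality this interior contains a point $g = (s,c)$ of level exactly $n$. All points of $G$ near $g$ lie in the interior of $\Lambda_s$ and have level at most $n$, so they have the form $(s,c')$. Since $c$ does not have color $\star$, it is a proper cut of a summand $V \in \mathcal S$ of $H$. The corresponding segment $V * \Lambda$ of $\Lambda_s$ is as required.
\end{proof}

\begin{proposition}\label{suff}
If $A$ satisfies one of the conditions 1--3, then there are orders $B$ and $X$ with $ABX \cong AX$ and $BX \not\cong X$.
\end{proposition}

\begin{proof}
Suppose that $A = D(K_d)$, where each $K_d$ is plain and has no first point. The same is then true of $K_d\omega^*$. Mark these orders using $(L,R) = (1,0)$, and let $\mathcal S$ be the set of all of them. Put $X = 1 + \Sigma \Lambda$. By Lemma \ref{univ}(a) and (\ref{sum}),
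\[
K_dX \cong \Sigma(K_d * \Lambda) \cong \Sigma((K_d\omega^*) * \Lambda) \cong K_d\omega^*X.
\]
Summing over $d$ gives $AX \cong A\omega^*X$. But $X$ has a first point and $\omega^*X$ does not. Condition 2 is symmetric.

Now suppose that $A$ is weakly right-absorbing, with notation as in Definition \ref{def}. After renaming colors, we may assume that $(L,R)$ appears in (\ref{eight}) and that every color other than $0$, $L$, $R$, $R+L$ is an ordinal. Let $\star$ be a further nonzero ordinal, and let $\mathcal S$ consist of the orders $K_dW$ and $K'_dW$. Put
\[
T = W * \Lambda, \qquad X = L + \Sigma T + R.
\]
Let $F \subseteq A * T$ and $F' \subseteq (AB) * T$ be the frames formed by the cuts of $D$. The common condensation is balanced, so $K_d * T \cong K'_d * T$ by Lemma \ref{univ}(a). Gluing gives an isomorphism $(AB) * T \to A * T$ that carries $F'$ onto $F$. Since $B$ is closed, $AB$ has a first or last point exactly when $A$ does. So $ABX \cong AX$ by (\ref{sum}).

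We claim that $B * T \not\cong T$. Suppose otherwise. Since $T$ is a segment of $\Lambda$ and some copy of $B$ meets two classes, there is a segment $S$ of $A * T = (AW) * \Lambda$ with an interior point in $F$, and an isomorphism $h$ of $S$ onto a segment of $\Lambda$. No point of $F$ has color $\star$. Apply Lemma \ref{univ}(b) to the image of the part of $F$ interior to $S$. After shrinking $S$ around a point of $F$, we may assume that $S$ is plain, and that for some $V \in \mathcal S$ the map $h$ sends $S$ into $V * \Lambda$ and $F \cap S$ into $\widehat V$.

Each of $S$ and $h[S]$ overlaps at least two copies of $\Lambda$ among the blocks of $(AW) * \Lambda$ and $V * \Lambda$, respectively. It may begin or end with part of a block. Such a part is a plain segment of $\Lambda$, and so is isomorphic to a whole block. Replacing partial blocks by whole ones, we obtain intervals $J \subseteq AW$ and $J' \subseteq V$ and an isomorphism $J * \Lambda \to J' * \Lambda$. There are points of $F$ interior to $J * \Lambda$, and all of them are sent into $\widehat{J'}$. These points and their images determine a common condensation $J = E(J_d)$, $J' = E(J'_d)$, with $J_d = J \cap K_dW$ and $J_d * \Lambda \cong J'_d * \Lambda$. By Lemma \ref{ends}, $J_d \approx J'_d$. This contradicts irreducibility and proves the claim.

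Finally, consider the sums $X = L + \Sigma T + R$ and $BX \cong L + \Sigma(B * T) + R$. Every summand is countable or well-ordered, so none embeds $\R$. Between any two points of either pattern there is a copy of $\Lambda$, whose points of color $\star$ contain a copy of $2^\omega$ and hence of $\R$. So two points of the sum lie in the same summand if and only if the interval between them does not embed $\R$. By recovery, $BX \cong X$ would imply $B * T \cong T$. Hence $BX \not\cong X$.
\end{proof}

\subsection{Particular orders}

A plain order that lacks an endpoint satisfies condition 1 or 2, using a single interval. Thus $\R$ is not left-cancelling. It is also not right-absorbing, since $\R 2$ does not embed in $\R$.

Let $\mathbb L$ be the two-sided long line. It has cofinality and coinitiality $\omega_1$, and each interval $(x,y)$ with $x<y$ is isomorphic to $\R$. Given a partition of $\mathbb L$ into plain intervals, all the classes are bounded, so we can choose an increasing $\omega$-sequence of them. The supremum of their union is the first point of its class. So $\mathbb L$ fails condition 1, and by symmetry it fails condition 2.

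A closed order also fails both conditions, but it may satisfy condition 3. If $AB \cong A$ for a closed $B$ with at least two points, then $A$ is weakly right-absorbing: take $W = 1$ and let all the classes be singletons. For example, $(\omega + \omega^*)2 \cong \omega + \omega^*$.

Next let $A$ be countable and closed but not scattered. Take $B = 1 + \Q + 1$, $L = R = 0$ and $W = 1$. In both $A$ and $AB$, identify two points when the interval between them is scattered. The classes are scattered, and both quotients are countable, closed and dense, so they are isomorphic. This common condensation is irreducible, since every condensation of a scattered order is scattered. Hence $A$ is weakly right-absorbing.

Such an $A$ need not be right-absorbing. Replace the points of $1 + \Q + 1$ by finite orders of distinct sizes, one of which is $1$. These finite orders are the classes of the finite condensation of the resulting order $A$. Suppose $AC \cong A$, so that $C$ is closed. If $C$ is finite, then $|C|$ divides the size of every class, so $C = 1$. If $C$ is infinite, then its first class occurs infinitely often as a class of $AC$, which is impossible.

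The need for colorings can be seen in the order $X = 1 + \Q 2 + 1$. We have
\[
(\omega + 1)X \cong 1 + \Q 2 + 1 + \Q 2 + 1 \cong (1 + \omega^*)X.
\]
So multiplication by $X$ detects the limit cuts of $\omega + 1$ and $1 + \omega^*$, but does not distinguish them. This is the behavior recorded by $(L,R) = (1,1)$.

\section{Characterizing the left-cancelling orders}

Theorem \ref{main} restates the characterization with bounds on the objects involved. After proving it, we apply it to complete orders, sets of reals and countable orders.

\begin{theorem}\label{main}
A linear order $A$ fails to be left-cancelling if and only if it satisfies one of the conditions 1--3.

If $A$ is not left-cancelling and satisfies neither 1 nor 2, then $A2$ embeds in $A$, and condition 3 holds with $B$ an interval of $A$ and $|W| \leq |A|$. If moreover $A$ is short, we may take $W = 1$.
\end{theorem}

\begin{proof}
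One direction is Proposition \ref{suff}. For the other, suppose that $AX \cong AY$, that $X \not\cong Y$, and that conditions 1 and 2 fail. Regard $AX$ and $AY$ as a single order $M$ with two decompositions $M = A(X_a) = A(Y_a)$. For an interval $K \subseteq A$, write $X_K$ and $Y_K$ for the corresponding unions.

\medskip
\noindent\emph{Step 1: comparing $X$ and $Y$.}
The cuts $(I,J)$ of $A$ with $X_I = Y_I$ form a frame of $\widehat A$. It divides $A$ into classes $K$ with $X_K = Y_K$. These classes are plain. For suppose $K$ has uncountable cofinality. We can choose a strictly increasing sequence of nonempty proper initial segments $I_n$ of $K$ with $X_{I_n} \subseteq Y_{I_{n+1}}$ and $Y_{I_n} \subseteq X_{I_{n+1}}$. Their union determines a proper cut of $K$ that belongs to the frame, a contradiction. The argument for coinitiality is symmetric.

Since condition 1 fails, some class has a first point. Therefore one of $X$, $Y$ is isomorphic to an initial segment of the other. Since condition 2 fails, one is isomorphic to a final segment of the other. By Lindenbaum's lemma it is the same one both times. So we may assume that \emph{$Y$ begins and ends with copies of $X$}.

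It follows that $Y$ is not isomorphic to an interval of $X$. For if $X \cong U + Y + V$ and $Y \cong X + V'$, then $X \cong U + X + V' + V$, and so $X \cong X + V' + V \cong Y + V$. Since $Y$ ends with $X$, Lindenbaum's lemma would give $X \cong Y$. In particular, \emph{no $Y_b$ is contained in any $X_a$}.

\medskip
\noindent\emph{Step 2: the case where $X$ is not self-similar.}
We show that $AB \cong A$ for some closed $B$ with at least two points. This gives all the conclusions of the theorem. If the finite condensation of $A$ has no finite class, then $A2 \cong A$. So assume there is a finite class, and let $K$ be one of least size.

For an interval $I$ of $M$, let $n(I) \leq \omega$ be the supremum of the sizes of finite families of disjoint convex copies of $X$ in $I$. Then $n(X) = 1$ and $n(I + I') \leq n(I) + n(I') + 1$. Call two points \emph{near} if $n$ is finite on the interval between them. Nearness is an equivalence relation on $M$, and its classes are the sets $X_{K'}$, where $K'$ is a class of the finite condensation.

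Suppose $n(Y)$ is finite. Since $n(Y) \geq 1$, the nearness classes are then also the sets $Y_{K'}$. So $X_K = Y_{K'}$ for some class $K'$. Each $Y_b$ with $b \in K'$ is split by one of the $|K| - 1$ cuts between consecutive $X_a$ in $X_K$. Hence $|K'| < |K|$, contrary to the choice of $K$.

Thus $n(Y)$ is infinite. Since $Y$ begins and ends with $X$, it has two points that are not near. Write $Y = Y' + Y''$, where both parts are nonempty and no point of $Y'$ is near a point of $Y''$. In any $Y_b$, the cut between these parts splits no $X_a$.

Let $b$ be the first point of $K$, so that $b$ has no predecessor. An $X_a$ split by the left end of $Y_b$ would contain some $Y_c$ with $c < b$, which Step 1 excludes. So the copy of $Y'$ in $Y_b$ is a union of sets $X_a$. Using the last point of $K$, the same holds for a copy of $Y''$. Therefore $Y \cong BX$ for some $B$ with at least two points.

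If $B$ had no first point, every initial segment of $Y$ would contain two disjoint convex copies of $X$, and $X$ would be self-similar. The same applies on the right, so $B$ is closed. Finally, $ABX \cong AX$ and $X$ is not left-absorbing, so $AB \cong A$ by Morel's theorem.

From now on we assume that $X$ is self-similar.

\medskip
\noindent\emph{Step 3: passing to a recurrent pattern.}
We find a pair $(L,R)$, a recurrent pattern $T$ and a closed interval $B$ of $A$ such that $X \cong L + \Sigma T + R$, $Y \cong BX$, and
\begin{equation}\label{data}
(AB) * T \cong A * T, \qquad B * T \not\cong T.
\end{equation}

Following \cite{EG}, in any order write $x \sim y$ if the closed interval between $x$ and $y$ contains no convex copy of $X$. By self-similarity, if $U + V$ contains a convex copy of $X$, then so does $U$ or $V$. Hence $\sim$ is an equivalence relation with convex classes. No class contains a convex copy of $X$, since it would then contain three disjoint copies, and the middle one would lie between two of its points. It follows that no two classes are adjacent.

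In particular $X/{\sim}$ is dense. Let $T$ be its completion, with endpoints added if necessary. Assign to each old point the order type of its class, and to each new point the type $0$. Let $L$ and $R$ be the types assigned to the endpoints, and use the others as colors. Then $X = L + \Sigma T + R$.

For any $C$, the nonempty summands of $CX$ in (\ref{sum}) are exactly its $\sim$-classes. Indeed, no summand contains a convex copy of $X$, and the sum over the interior of any segment of $C * T$ contains one. An interval of $CX$ that meets two summands \emph{spans} a segment of $C * T$, namely the least segment containing all points whose summands it meets. By recovery, a convex copy of $X$ spans a copy of $T$, and its intersections with the two end summands have types $L$ and $R$. Taking $C = 1$, we see that $T$ is recurrent.

Let $S$ be the segment of $A * T$ spanned by one of the $Y_b$. Since $Y$ begins and ends with $X$, we have $Y \cong L + \Sigma S + R$, and $S$ has an initial segment $T'$ and a final segment $T''$ isomorphic to $T$. If $T'$ and $T''$ overlapped, Lemma \ref{hom}(a) and (b) would give $S \cong T$, and so $Y \cong X$. Thus they do not overlap.

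Choose blocks $T_a$ and $T_{a'}$ of $A * T$ overlapping $T'$ and $T''$ respectively. Choose $p$ interior to both $T_a$ and $T'$, and $q$ interior to both $T_{a'}$ and $T''$. Then $p < q$. The segments $[\min S, p]$ and $[\min T_a, p]$ are both isomorphic to initial segments of $T$, and they share a final segment. They are isomorphic by Lemma \ref{hom}(a). Dually, $[q, \max S] \cong [q, \max T_{a'}]$. Therefore $S \cong B * T$ for $B = [a,a']$, and $Y \cong BX$ by (\ref{sum}).

Now $ABX \cong AX$. Isomorphisms preserve $\sim$, so recovery gives the first part of (\ref{data}). The second part follows from (\ref{sum}), since $BX \not\cong X$.

\medskip
\noindent\emph{Step 4: reducing the size of $T$.}
Let $\kappa = |A| + \aleph_0$. We show that $T$ can be chosen with a dense subset of size at most $\kappa$. For large $\theta$, let $N$ be an elementary submodel of $H(\theta)$ of size $\kappa$. We require that $A \subseteq N$, and that $N$ contains $A$, $B$, $T$, $L$, $R$ and an isomorphism as in (\ref{data}).

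Let $P \in N$ be a dense pattern. Identify two points of $P$ if the closed interval between them contains at most one point of $N$. An interval containing two points of $N$ contains infinitely many, so this is an equivalence relation. The quotient $P_N$ is complete and dense, and the image of $P \cap N$ is dense in it. Color each interior class by the sum of the colors of its points. An isomorphism of dense patterns that belongs to $N$ induces an isomorphism of their quotients.

Let $L_N$ be the sum over the first class of $T$, counting $L$ at the endpoint, and define $R_N$ dually. Then $X \cong L_N + \Sigma T_N + R_N$. Between any two points of $T \cap N$ there is a copy of $T$ given by a map in $N$, so $T_N$ is recurrent.

Let $C$ be $A$ or $AB$, so that $C \subseteq N$. The class of a cut of $C$ in $C * T$ consists of the cut, the last class of the block just before it, and the first class of the block just after it, whenever those blocks exist. Hence $(C * T)_N \cong C * T_N$, where on the right $C$ is marked by $(L_N,R_N)$. This gives $(AB) * T_N \cong A * T_N$. Also $B * T_N \not\cong T_N$, by (\ref{sum}) again. We replace $L,T,R$ by $L_N,T_N,R_N$. From here on we use only (\ref{data}), the recurrence of $T$, and the bound on its density.

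\medskip
\noindent\emph{Step 5: the gauge and the common condensation.}
Let $W$ be a maximal family of pairwise non-overlapping plain segments of $T$, in its natural order. Then $|W| \leq \kappa$. By Lemma \ref{hom}(c), all members of $W$ are isomorphic to one plain pattern $\Lambda$. By maximality, every segment of $T$ overlaps a member of $W$. So the points of $T$ that are not interior to any member correspond exactly to the cuts of $W$. Their colors mark $W$, and $T \cong W * \Lambda$. Together with $(L,R)$, this is our gauge.

The singular points of $A * T$ are cuts of $A$, and with the endpoints they form a frame. The same holds for $AB$. The isomorphism in (\ref{data}) matches these frames. We obtain a common condensation
\[
A = D(K_d), \qquad AB = D(K'_d)
\]
in which $K_d * T$ and $K'_d * T$ are smooth and isomorphic. It is balanced, by Lemma \ref{ends}. By Lemma \ref{hom}(d) and (\ref{data}), $B * T$ has a singular point, so every copy of $B$ meets at least two classes.

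Suppose that $J$ and $J'$ witness reducibility. The patterns $J_d * \Lambda$ and $J'_d * \Lambda$ are smooth, so they are isomorphic by Lemma \ref{ends}. Gluing gives $J * \Lambda \cong J' * \Lambda$. But the first of these has a singular point and the second is smooth. So the common condensation is irreducible, and $A$ is weakly right-absorbing.

To see that $A2$ embeds in $A$, consider the cut between the two blocks of $2 * T$. If it is singular, then any two copies of $B$ in $AB$ are separated by a singular cut, so they meet disjoint sets of classes. Then $A2$ embeds in $D$, and hence in $A$. If it is regular, then no singular cut of $A$ lies between adjacent points of $A$, so every neighborhood of a singular point of $A * T$ contains infinitely many blocks. The image in $A * T$ of each of the $A$-many segments $B * T$ then contains two whole blocks, and again $A2$ embeds in $A$. In particular $A$ is infinite, and $\kappa = |A|$.

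\medskip
\noindent\emph{Step 6: short orders.}
Suppose $A$ is short, so that $B$ and $AB$ are short too. Let $C$ be $A$ or $AB$. Refine the color of each proper cut $(I,J)$ of $C$ by also recording whether $C * T$ has uncountable cofinality just below the cut, and whether it has uncountable coinitiality just above. The first happens exactly when $I$ has a last point and the right end of $T$ is not countable, and the second is symmetric. So we have refined the partition given by $(L,R)$ by at most the partitions given by $(0,1)$ and $(1,0)$. The refined marking therefore comes from a pair in (\ref{eight}). Use this pair, with $W = 1$, as a new gauge.

The common condensation of Step 5 comes from an isomorphism of patterns, so it respects the refined marking. It is balanced, since all classes are plain. Suppose that $J = E(J_d)$ and $J' = E(J'_d)$ witness reducibility for the new gauge. Compare the smooth patterns $P_d = J_d * T$ and $P'_d = J'_d * T$, formed with the old colors. If $d$ is the first point of $E$, shorten both patterns on the left so that their left ends are countable. Do the same on the right if $d$ is the last point of $E$.

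At every other end, the refined colors show that either both ends are countable, or $P_d$ and $P'_d$ have isomorphic segments at that end, taken from a block. In the second case we can cut off isomorphic segments so that the remaining ends are countable and the cutting points have the same color. What is left is plain and smooth, so $P_d \cong P'_d$ by Lemma \ref{hom}(c). By gluing, a segment of $J * T$ with a singular point is isomorphic to a segment of the smooth pattern $J' * T$. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{size}
If $A$ is not left-cancelling, there are orders $B$ and $X$ of cardinality at most $2^{|A|}$ such that $ABX \cong AX$ and $BX \not\cong X$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $A$ is infinite, and the construction of Proposition \ref{suff} can be carried out with $|B|, |H| \leq |A|$. Then $\Lambda$ has at most $2^{|A|}$ points, and the ordinals used as colors can be chosen of cardinality at most $2^{|A|}$.
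\end{proof}

\begin{corollary}\label{thin}
Suppose that $A2$ does not embed in $A$. Then $A$ is left-cancelling if and only if it satisfies neither condition 1 nor condition 2. In particular:
\begin{itemize}
\item[i.] every complete order with both endpoints is left-cancelling,
\item[ii.] an uncountable subset of $\R$ is left-cancelling if and only if it has both endpoints,
\item[iii.] the two-sided long line is left-cancelling.
\end{itemize}
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem \ref{main}.

For (i), suppose that $e$ embeds $A2$ in $A$, and let $s = \sup\{a : a \leq e(a,0)\}$. The usual fixed point argument gives $e(s,0) = s$. Then $t = e(s,1)$ satisfies $s < t < e(t,0)$, contrary to the definition of $s$.

For (ii), an embedding of $A2$ in $\R$ would give uncountably many disjoint open intervals. Since $A$ is plain, it satisfies 1 or 2 exactly when it lacks an endpoint.

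For (iii), an embedding of $\mathbb L 2$ in $\mathbb L$ would send $[0,1]2$ into a copy of $\R$, which is impossible. We saw in Section 3 that $\mathbb L$ fails 1 and 2.
\end{proof}

For countable orders the condensation in condition 3 can be made canonical. Given a pair $(L,R)$ and a color $z$, the \emph{$z$-skeleton} of an order $C$ is the least frame of $\widehat C$ containing every cut of color $z$. We regard it as a pattern.

\begin{corollary}\label{countable}
A countable order $A$ is left-cancelling if and only if all of the following hold:
\begin{itemize}
\item[i.] $A$ has both endpoints,
\item[ii.] $A$ is scattered,
\item[iii.] for every pair in (\ref{eight}), every closed interval $B$ of $A$, and every color $z$ of a proper cut of $B$, the $z$-skeletons of $A$ and $AB$ are not isomorphic.
\end{itemize}
\end{corollary}

\begin{proof}
We saw in Section 3 that (i) and (ii) are necessary. Suppose (iii) fails. An isomorphism of the $z$-skeletons gives a common condensation of $A$ and $AB$ in which every copy of $B$ meets two classes. Every interval of $D$ with at least two points has a proper cut of color $z$, and no class has one. So with $W = 1$ the common condensation is balanced and irreducible, and $A$ is not left-cancelling.

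Conversely, suppose that $A$ satisfies (i) and (ii) but is not left-cancelling. By Theorem \ref{main}, condition 3 holds with $W = 1$ and $B$ a closed interval of $A$. We may take the pair from (\ref{eight}). Since $D$ is scattered, some copy of $B$ meets two adjacent classes $K'_d$ and $K'_{d'}$. Let $z$ be the color of the cut between them. If a class had a proper cut of color $z$, splitting it at that cut would reproduce the marked interval $\{d,d'\}$ of $D$, contrary to irreducibility. So all cuts of color $z$ in $A$ and in $AB$ are cuts of $D$. Both $z$-skeletons are therefore isomorphic to the least frame of $\widehat D$ containing the cuts of color $z$, and (iii) fails.
\end{proof}

It remains to show that the order $W$ is needed when $A$ is not short.

\begin{proposition}\label{sharp}
There is a closed order $A$ that is not left-cancelling, but does not satisfy Definition \ref{def} for any gauge with $W = 1$.
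\end{proposition}

\begin{proof}
Let $Z$ be the real interval $[0,1]$. Each term of the sequence
\begin{equation}\label{tower}
1,\quad \omega_1,\quad Z\omega_1,\quad \omega_1Z\omega_1,\quad Z\omega_1Z\omega_1,\quad \ldots
\end{equation}
is naturally an initial segment of the next. Let $A_0$ be their union. Likewise let $A_1$ be the union of $Z, Z^2, Z^3, \ldots$, each taken as a final segment of the next. Then $A_0Z\omega_1 \cong A_0$ and $A_1Z \cong A_1$. Put $A = \omega_2A_0 + A_1$.

Let $X$ be the lexicographically ordered set of eventually zero $\omega$-sequences of countable ordinals. Then $\omega_1X \cong X$, so
\[
AZX \cong \omega_2A_0Z\omega_1X + A_1ZX \cong AX.
\]
Since $X$ is a countable union of well-ordered sets, it does not embed $Z$. Hence $ZX \not\cong X$, and $A$ is not left-cancelling.

Suppose Definition \ref{def} holds with $W = 1$. The proof of Proposition \ref{suff} then gives (\ref{data}) for a closed $B$ and a \emph{plain} recurrent pattern $T = \Lambda$. By Lemma \ref{hom}(d), $B * T$ has a singular point. Since $B * T$ begins with $T$, it has a least singular point $p$.

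The cut between $\omega_2A_0B$ and $A_1B$ is a limit of singular points of $(AB) * T$. So it is singular, and it has cofinality $\omega_2$ from the left. As $T$ is plain, the only cut of $A$ with this cofinality in $A * T$ is the cut between $\omega_2A_0$ and $A_1$. The isomorphism in (\ref{data}) must match these two cuts. Hence $B * T$ is isomorphic both to a final segment of $A_1 * T$ and to an initial segment of $(\omega_2A_0) * T$.

Consider the final segment first. Since $A_1 * T$ is not smooth, neither is $Z * T$, for otherwise Lemma \ref{hom}(d) would give $Z^n * T \cong T$ for all $n$. The order $A_1$ is dense, and each of its nontrivial intervals contains a convex copy of $Z$. So every proper cut of $A_1$ is singular. It follows that $p$ is the right endpoint of a block of $A_1 * T$. Thus $p$ has countable cofinality from the left, and is a limit of singular points from the right.

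Now consider the initial segment, in which $p$ is the least singular point of $(\omega_2A_0) * T$. If $A_0 * T$ were smooth, the singular points would be well-ordered, and $p$ would not be a limit of them from the right. So there is a last term $U$ of (\ref{tower}) for which $U * T$ is smooth. For the same reason the next term is not $\omega_1U$. Hence it is $ZU$, and $U$ has cofinality $\omega_1$. Every neighborhood of a proper cut of $Z$ in $(ZU) * T$ contains a copy of $(ZU) * T$, so all these cuts are singular. Therefore $p$ is the right endpoint of the first copy of $U * T$, and it has cofinality $\omega_1$ from the left. This is a contradiction.
\end{proof}

\section{Open problems}

The orders $X$ constructed in Section 3 have cardinality at least $2^{\aleph_0}$, even when $A$ is countable. The classification in \cite{EG} puts strong restrictions on a countable self-similar $X$, so cancellation among countable orders is a separate question.

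\medskip
\noindent\underline{Problem 1}. For which countable $A$ does $AX \cong AY$ imply $X \cong Y$ for all countable $X$ and $Y$? Can the bound $2^{|A|}$ in Corollary \ref{size} be lowered to $|A|^+$?
\medskip

Ervin and Gu ask for a classification of the self-similar orders of size $\aleph_1$ under the Proper Forcing Axiom. Aronszajn lines are short, so the simpler form of condition 3 applies to them, and one may hope for an analogue of Corollary \ref{countable}.

\medskip
\noindent\underline{Problem 2}. Assume PFA. For Aronszajn lines, can the condensation in condition 3 always be chosen from an explicit list?
\medskip

Steps 1--3 of our proof show that, apart from conditions 1 and 2 and right absorption, $AX \cong AY$ forces one of $X$, $Y$ to be a right-hand divisor of the other. This resembles a step of the Euclidean algorithm, and it may be relevant to the multiplicative analogue of the commutativity problem for sums.

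\medskip
\noindent\underline{Problem 3}. Characterize the pairs of closed orders $X$, $Y$ such that $XY \cong YX$.

\end{document}
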